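# MANY COHEN REALS FROM A FEW: SHORT PROOFS

Claude

*Autonomous unpublished manuscript*

Over a fixed ground model, $\kappa$ Cohen reals never yield a Cohen generic sequence of length $\kappa^+$. Gitik [Gi] discovered that they can do so if they are added over an extension $V_1$ of $V$, while the longer sequence is only required to be generic over $V$. This note gives a short proof of his main theorem. Below, $o$ denotes the Mitchell order, and "$\lambda$ Cohen reals" means a generic for the finite support product of $\lambda$ copies of Cohen forcing.

**Theorem 1.1.** *Assume GCH in $V$. Let $\kappa_n<\kappa$ $(n<\omega)$ be cardinals with $\sup_n\kappa_n=\sup_n o(\kappa_n)=\kappa$. Then $V$ has a generic extension $V_1$, with the same cardinals, the same reals and GCH, such that every extension of $V_1$ by $\kappa$ Cohen reals contains $\kappa^+$ Cohen reals over $V$.*

Our way of producing the Cohen reals also leads to a short proof of the companion theorem of [Gi].

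**Theorem 2.1.** *Assume GCH in $V$. Then $V$ has a generic extension $V_1$, with the same cofinalities and GCH, such that every extension of $V_1$ by one Cohen real contains $\aleph_1$ Cohen reals over $V$. Moreover, $V_1$ itself contains no Cohen real over $V$.*

The last clause is not in [Gi]. It excludes the trivial solution in which the $\aleph_1$ reals already lie in $V_1$. The statements of [Gi] on random reals and on perfect sets are not treated here.

The original proof of 1.1, written out in [Gi-Go1], changes cofinalities by Magidor forcing and then, following [Ve-Wo], shoots a club avoiding the points of countable $V$-cofinality. The simplest earlier proof known to us is that of Gitik and Golshani [Gi-Go2]. Besides GCH, they assume only that $\operatorname{cf}\kappa=\omega$ and that there are $\kappa$ measurables below $\kappa$, and this is also all that we use. They force with Prikry forcing at these measurables, add a partition of $\kappa^+$ by initial segments, and use the partition to define the Cohen reals. We keep this outline and their two forcings, the first in its one-point form ([Gi-Go2, Remark 3.7(b)]; see also [Ma], [Fu]). The simplifications are as follows.

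(a) The main difficulty is the distributivity of the second forcing. In [Gi-Go2] it is proved using a chain of elementary submodels whose trace on $V$ belongs to $V$. A stationarity argument gives the heights of the models measurable $V$-cofinalities, and the Prikry points are then copied into these heights. We replace this by one recursion on names (Claim 1.1.3), retaining their device of padding with unused colors. No submodels, stationary sets or cofinalities occur in it.

(b) The earlier proofs define the reals from a sequence of functions increasing modulo finite, with generic shifts, and must control collisions between coordinates. We label a tree generically with finite words and read the labels along branches, much as in the familiar forcing for a perfect set of Cohen reals. The branches need only be distinct, and there are no collisions to control (Lemma 1.1.4).

(c) The earlier proofs quote preservation theorems for Magidor's forcings. We prove the one fact needed by a standard Prikry-type argument (Claim 1.1.1). Thus the proof of 1.1 relies on textbook material only.

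For 2.1, [Gi] forces with names over Mathias forcing, subject to a requirement on direct extensions that has to be carried through two long inductive constructions. We keep the idea of coloring $\omega_1$ with $\omega$ colors, but impose a different requirement, which is met by plain diagonalization. The use of interval partitions to handle dominating reals and dense sets is standard; see [Bl].

## 1. Models that share their reals

**Proof of Theorem 1.1.** Given an infinite cardinal $\delta<\kappa$, take $n$ with $o(\kappa_n)>\delta^{++}$. Since $o(\kappa_n)\le\kappa_n^{++}$, we have $\kappa_n>\delta$. Since $o(\kappa_n)\ge2$, there are $\kappa_n$ measurables below $\kappa_n$. So there are $\kappa$ measurables below $\kappa$.

Call a set of ordinals in an extension of $V$ *thin* if it has finite intersection with every countable set of $V$. Call a function on an ordinal *thin* if it is finite-to-one on every countable set of $V$. We add a thin subset of $\kappa$ of size $\kappa$, use it to add a thin function from $\kappa^+$ to $\kappa$, and obtain the Cohen reals from this function.

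**A thin set.** Let $D$ be the set of measurables below $\kappa$ that are not limits of measurables. Then $|D|=\kappa$. For $\mu\in D$ put $\mu^-=\sup(D\cap\mu)<\mu$, and fix a nonprincipal $\mu$-complete ultrafilter $U_\mu$ on the interval $K_\mu=[\mu^-,\mu)$. These intervals are pairwise disjoint.

For $E\subseteq D$, a condition in $P_E$ is a set $p\subseteq\bigcup_{\mu\in E}K_\mu$ such that $p\cap K_\mu$ is a singleton for finitely many $\mu\in E$ and belongs to $U_\mu$ for all other $\mu\in E$. Smaller sets are stronger. The union of the singletons is the *stem* of $p$. The intersection of fewer than $\min E$ conditions with the same stem is a condition with that stem.

**Claim 1.1.1.** *If $\theta$ is smaller than every member of $E$, then $P_E$ adds no subset of $\theta$.*

**Proof.** Let $\dot X$ name a subset of $\theta$. For each stem $s$ put
$$X_s=\{\xi<\theta\mid\text{some condition with stem $s$ forces }\xi\in\dot X\}.$$
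Intersecting witnesses, we get a condition $p_s$ with stem $s$ that forces $X_s\subseteq\dot X$.

We show that if $\mu\in E$ and $s\cap K_\mu=\emptyset$, then
$$A(s,\mu)=\{\nu\in K_\mu\mid X_{s\cup\{\nu\}}\subseteq X_s\}\in U_\mu .$$
As $\mu$ is inaccessible, the pair $(X_{s\cup\{\nu\}},\ p_{s\cup\{\nu\}}\cap\mu^-)$ has a constant value $(Y,u)$ for $\nu$ in some $A\in U_\mu$. Then
$$u\ \cup\ A\ \cup\ \bigcap_{\nu\in A}(p_{s\cup\{\nu\}}\setminus\mu)$$
is a condition with stem $s$. Any extension of it becomes stronger than some $p_{s\cup\{\nu\}}$, $\nu\in A$, once its part in $K_\mu$ is shrunk to a point. So it forces $Y\subseteq\dot X$. Hence $Y\subseteq X_s$ and $A\subseteq A(s,\mu)$.

Now let $p$ be any condition, and $s$ its stem. Form $p^*$ from $p\cap p_s$ as follows. For each $\mu\in E$ with $s\cap K_\mu=\emptyset$, intersect the part in $K_\mu$ with all the sets $A(s\cup t,\mu)$ such that $t\subseteq\mu^-$ and $s\cup t$ is a stem. There are fewer than $\mu$ such $t$, so $p^*$ is a condition. If $s'$ is the stem of an extension of $p^*$, then adding the points of $s'\setminus s$ in increasing order shows that $X_{s'}\subseteq X_s$. Thus $p^*$ forces $\dot X=X_s$. $\square$

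Let $G\subseteq P_D$ be generic and put $W=V[G]$. There are only $\kappa$ stems, so $P_D$ is $\kappa^+$-c.c.

**Claim 1.1.2.** *$W$ has the same cardinals and reals as $V$, satisfies GCH, and contains a thin set $S\subseteq\kappa$ of size $\kappa$.*

**Proof.** Let $\lambda$ be an infinite cardinal of $V$. Factor $P_D$ as $P_0\times P_1$, where $P_0$ uses the measurables $\le\lambda$ and $P_1$ uses the others. Accordingly $W=V[G_1][G_0]$. The forcing $P_0$ has at most $\lambda^+$ conditions and at most $\lambda$ stems. So it is $\lambda^+$-c.c., and it preserves both $\lambda^+$ and $2^\lambda=\lambda^+$.

A subset of $\lambda$ in $W$ has a $P_0$-name in $V[G_1]$ that is coded by a subset of $P_0\times\lambda$. By Claim 1.1.1 with $\theta=\lambda^+$, this name is in $V$. Hence $W$ and $V[G_0]$ have the same subsets of $\lambda$. So in $W$, too, $\lambda^+$ is preserved and $2^\lambda=\lambda^+$. As $\lambda$ was arbitrary, all cardinals and GCH are preserved. For $\lambda=\omega$ the forcing $P_0$ is trivial, so no reals are added.

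Let $S$ be the union of the stems of the members of $G$. It has one point in each $K_\mu$, so $|S|=\kappa$. If $I$ is a countable set of $V$ and $p$ has stem $s$, then $(p\setminus I)\cup s$ is an extension of $p$ forcing $\dot S\cap I\subseteq s$. So $S$ is thin. $\square$

**A thin function.** In $W$, let $Q$ be the set of thin functions $q:\beta\to\kappa$ with $\beta<\kappa^+$, ordered by extension. A condition can be lengthened to any larger length below $\kappa^+$ by appending an injective function.

**Claim 1.1.3.** *In $W$, the intersection of $\kappa$ dense open subsets of $Q$ is dense.*

**Proof.** Index the dense open sets by the thin set, as $\langle O_i\mid i\in S\rangle$, and let $q_0\in Q$. Fix names for these objects. Work below a member of $G$ that forces them to be as described and decides $\operatorname{dom}q_0=\gamma_0$. In $V$, split $\kappa$ into disjoint sets $L_i$ $(i<\kappa)$ of size $\kappa$.

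By recursion *in $V$* we define a continuous increasing sequence $\langle\gamma_i\mid i\le\kappa\rangle$ of ordinals below $\kappa^+$, and names for an increasing chain of conditions $q_i:\gamma_i\to\kappa$.

Given $\gamma_i$ and the name for $q_i$, choose a name for a condition $q_i'$ so that the following is forced:
$$q_i\subseteq q_i'\in O_i\ \text{ if } i\in S,\qquad\quad q_i'=q_i\ \text{ if } i\notin S.$$
By the $\kappa^+$-c.c., some ordinal $\gamma_{i+1}\in(\gamma_i,\kappa^+)$ is forced to bound $\operatorname{dom}q_i'$. Fix an injection $e_i:[\gamma_i,\gamma_{i+1})\to L_i$. Let $q_{i+1}$ extend $q_i'$ and agree with $e_i$ on the rest of $\gamma_{i+1}$.

At a limit $j\le\kappa$ take unions. We must check that $q_j$ is forced to be thin. Let $I$ be a countable set of $V$. Since the sequence of the $\gamma_i$ is in $V$,
$$J=\{i<j\mid I\cap[\gamma_i,\gamma_{i+1})\ne\emptyset\}$$
is also a countable set of $V$. So, whatever the generic filter is, $J\cap S$ is finite, and hence contained in some $k<j$. On $I\cap\gamma_k$ the function $q_j$ agrees with the condition $q_k$. On $I\cap[\gamma_k,\gamma_j)$ it agrees with the injection $\bigcup_{i<j}e_i$. Thus $q_j$ is finite-to-one on $I$.

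The final condition $q_\kappa$ extends $q_0$ and belongs to every $O_i$. $\square$

Let $V_1$ be a $Q$-generic extension of $W$. The forcing $Q$ adds no $\kappa$-sequences and has size $\kappa^+$. So $V_1$ has the same cardinals and reals as $V$ and satisfies GCH. The union $c:\kappa^+\to\kappa$ of the generic filter is thin, because countable subsets of $\kappa^+$ are bounded.

**The Cohen reals.** A *word* is an element of $2^{<\omega}$, possibly empty. The *support* of a function $t:\lambda\to2^{<\omega}$ is the set of $\alpha$ for which $t(\alpha)$ is nonempty. Two such functions are *compatible* if, at each coordinate, one of the two words is an initial segment of the other. The functions of finite support, ordered by coordinatewise extension, form the forcing $C(\lambda)$ for adding $\lambda$ Cohen reals.

The next lemma will also be used in Section 2, so in it $\kappa$, $V_1$ and $c$ are arbitrary.

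**Lemma 1.1.4.** *Let $V_1$ be an extension of $V$. Suppose that in $V_1$ we have infinite cardinals $\kappa,\lambda$ with $\lambda\le\kappa^{\aleph_0}$, and a function $c:\lambda\to\kappa$ such that:*

$(*)$ *if $t:\lambda\to2^{<\omega}$ has finite range and $c$ takes finitely many values on the support of $t$, then every maximal antichain $A\in V$ of $C(\lambda)$ has an element compatible with $t$.*

*Then every extension of $V_1$ by $\kappa$ Cohen reals contains $\lambda$ Cohen reals over $V$.*

**Proof.** In $V_1$ choose distinct $x_\alpha\in{}^\omega\kappa$ $(\alpha<\lambda)$ with $x_\alpha(0)=c(\alpha)$. Let $T$ be the tree of nonempty finite sequences from $\kappa$. Since $|T|=\kappa$, adding $\kappa$ Cohen reals is the same as forcing with the finite partial functions $p$ from $T$ to $2^{<\omega}$. We use the dense set of those $p$ whose domain is downward closed in $T$.

Let $t_p(\alpha)$ be the word that $p$ spells along $x_\alpha$, that is,
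$$t_p(\alpha)=p(x_\alpha{\restriction}1)^\frown p(x_\alpha{\restriction}2)^\frown\cdots,$$
continued as long as $p$ is defined. These words grow when $p$ is extended. For a generic filter $H$ put $s_\alpha=\bigcup_{p\in H}t_p(\alpha)$.

Let $p$ be a condition and $A\in V$ a maximal antichain of $C(\lambda)$. The function $t_p$ has finite range, and $t_p(\alpha)$ is empty unless $\langle c(\alpha)\rangle\in\operatorname{dom}p$. By $(*)$, some $a\in A$ is compatible with $t_p$. For each $\alpha$ in the finite support $F$ of $a$, choose a word $w_\alpha$ with $a(\alpha)\subseteq t_p(\alpha)^\frown w_\alpha$.

Take $n\ge1$ so large that the nodes $x_\alpha{\restriction}n$ $(\alpha\in F)$ are distinct and longer than all nodes in $\operatorname{dom}p$. Extend $p$ to $p'$ by giving $x_\alpha{\restriction}n$ the label $w_\alpha$, and giving the empty word to all unlabeled nodes below these. Then
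$$t_{p'}(\alpha)=t_p(\alpha)^\frown w_\alpha\supseteq a(\alpha)\qquad(\alpha\in F).$$

By density, the filter $\{a\in C(\lambda)\mid a(\alpha)\subseteq s_\alpha\text{ for all }\alpha\}$ meets every maximal antichain of $V$. So it is generic over $V$, and the $s_\alpha$ are its Cohen reals. $\square$

We apply the lemma to our model $V_1$, with $\lambda=\kappa^+$. Since $\operatorname{cf}\kappa=\omega$, we have $\kappa^+\le\kappa^{\aleph_0}$. To check $(*)$, let $I$ be the union of the supports of the members of $A$. By the c.c.c., $I$ is a countable set of $V$. As $c$ is thin, the support of $t$ meets $I$ in a finite set. So $t{\restriction}I$, extended by empty words, is a condition in $C(\kappa^+)$. Some element of $A$ is compatible with this condition, and hence with $t$. This proves Theorem 1.1. $\square$

## 2. Models that share their cofinalities but not their reals

**Proof of Theorem 2.1.** We use the following facts about Laver forcing ([La], [Ba-Ju, Section 7.3]). It is proper and has size $2^{\aleph_0}$. It adds a function eventually dominating every member of ${}^\omega\omega\cap V$. It adds no Cohen real over $V$.

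Let $W$ be a Laver extension of $V$. By the first fact, $W$ has the same cofinalities as $V$ and satisfies GCH. Iterating the dominating function, we find in $W$ integers $0=d_0<d_1<\cdots$ such that
$$\text{for every }h\in{}^\omega\omega\cap V,\qquad h(d_k)<d_{k+1}\ \text{ for all large }k.$$
Call the intervals $[d_k,d_{k+1})$ *blocks*. Call $X\subseteq\omega$ *sparse* if it misses arbitrarily long runs of consecutive blocks. Such runs then occur arbitrarily far out, so adding finitely many points to a sparse set leaves it sparse.

**Claim 2.1.1.** *If $X$ is sparse and $\pi\in V$ is a partial injection from $\omega$ to $\omega$, then $\pi[X]$ is sparse.*

**Proof.** Take $h\in V$ with $\pi[n]\cup\pi^{-1}[n]\subseteq h(n)$ for all $n$. If $k$ is large and $X$ misses $[d_k,d_l)$, where $l>k+2$, then $\pi[X]$ misses $[d_{k+1},d_{l-1})$. $\square$

For $X\subseteq\beta<\omega_1$, call $X$ sparse if $e[X]$ is sparse, where $e:\beta\to\omega$ is an injection in $V$. By the claim, this depends neither on $\beta$ nor on $e$.

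In $W$, let $Q$ be the set of functions $q:\beta\to\omega$, with $\beta<\omega_1$, such that $q^{-1}[m]=\{\alpha\mid q(\alpha)<m\}$ is sparse for every $m<\omega$. Order $Q$ by extension. Appending an injective function to a condition again gives a condition, since it adds only finitely many points to each $q^{-1}[m]$.

**Claim 2.1.2.** *In $W$, the intersection of countably many dense open subsets of $Q$ is dense.*

**Proof.** Let $O_n$ $(n<\omega)$ be dense open and let $q_0\in Q$. Take a countable elementary submodel $N$ of a large $H(\theta)$ containing $Q$ and these objects. Put $\delta=N\cap\omega_1$, and fix an injection $e:\delta\to\omega$ in $V$.

Given $q_n\in N$, choose a union $R_n$ of $n$ consecutive blocks that misses $e[q_n^{-1}[n]]$. The set $e^{-1}[R_n]$ is a finite subset of $\delta$. Inside $N$, append to $q_n$ an injective function with values $\ge n$, so that the domain covers this finite set. Then extend the result to some $q_{n+1}\in O_n\cap N$.

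Let $q=\bigcup_nq_n$. For each $m$, the set $e[q^{-1}[m]]$ misses $R_n$ for all $n\ge m$. So $q$ is a condition. It extends $q_0$ and belongs to every $O_n$. $\square$

Let $V_1$ be a $Q$-generic extension of $W$, and let $c:\omega_1\to\omega$ be the generic function. The forcing $Q$ adds no $\omega$-sequences and has size $\aleph_1$. So it preserves cofinalities and GCH, and $V_1$ contains no Cohen real over $V$.

**Claim 2.1.3.** *The function $c$ satisfies $(*)$ of Lemma 1.1.4.*

**Proof.** Let $t$ and $A$ be as in $(*)$. Choose an infinite $\beta<\omega_1$ containing the supports of all members of $A$. Only the coordinates in $\beta$ matter, so we restrict to them and identify $\beta$ with $\omega$ by a bijection in $V$. The support of $t$ is then a sparse subset of $\omega$.

For each $n$ there are only finitely many functions from $n$ into the range of $t$. Regard them as conditions, by extending them with empty words. There is $h\in V$ such that each of these conditions is compatible with an element of $A$ whose support is contained in $h(n)$.

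Choose $k$ such that $h(d_k)<d_{k+1}$ and the support of $t$ misses $[d_k,d_{k+1})$. Some $a\in A$ with support contained in $d_{k+1}$ is compatible with $t{\restriction}d_k$. On $[d_k,d_{k+1})$ the values of $t$ are empty, and from $d_{k+1}$ on the values of $a$ are empty. So $a$ is compatible with $t$. $\square$

Adding one Cohen real is the same as adding $\aleph_0$ of them. So Lemma 1.1.4, with $\kappa=\aleph_0$ and $\lambda=\aleph_1$, completes the proof of Theorem 2.1. $\square$
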